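# Minimal compactifications and closed immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An embedding of Shimura data gives a closed immersion of Shimura varieties when the ambient level is small. Scholze left open whether this remains true for minimal compactifications. We show that the image is always seminormal, so that the only obstruction is the identification of boundary points. We then settle the question for all embeddings into a Siegel datum. The answer is negative, except for compact varieties and for the obvious embeddings of a Siegel variety times a compact variety. It is positive for orthogonal special cycles of dimension at least three.

Let $(G,X)\subset(G',X')$ be an embedding of Shimura data. Let $K$ be a compact open subgroup of $G(\mathbb A_f)$, which we always assume to lie in a neat compact open subgroup $K'_0$ of $G'(\mathbb A_f)$. The letter $K'$ denotes an open subgroup with $K\subset K'\subset K'_0$. By a theorem of Deligne [De71, prop. 1.15], the morphism of complex Shimura varieties $\mathrm{Sh}_K\to\mathrm{Sh}'_{K'}$ is a closed immersion for $K'$ small. It extends to a finite morphism
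$$f_{K'}:\mathrm{Sh}^*_K\longrightarrow \mathrm{Sh}^{\prime *}_{K'}$$
between the *minimal compactifications* of Baily and Borel. One would like to know whether $f_{K'}$ is also a closed immersion for $K'$ small.

Scholze leaves this question open in [Sc15, §4.1], for embeddings into a Siegel datum. He observes that the image of $f_{K'}$ is independent of $K'$ once $K'$ is small, and proves his perfectoidness theorem with this image in place of $\mathrm{Sh}^*_K$. We denote it by $Y_K$; it is often called the *ad hoc compactification*. Hansen and Johansson [HJ23] later proved perfectoidness for the true minimal compactifications, by a method which does not require them to be embedded. For toroidal compactifications, Lan [La22] showed that one does obtain closed immersions after refining the cone decompositions.

In this article we determine $Y_K$ and answer the question. Call an embedding $G\subset\mathrm{GSp}(V)$ into a Siegel datum *standard* if there is an orthogonal decomposition $V=V_0\oplus V_1$ such that
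$$G^{\mathrm{der}}=\mathrm{Sp}(V_0)\times G_1,$$
where $G_1\subset\mathrm{Sp}(V_1)$ is anisotropic over $\mathbb Q$. The case $V_0=0$ is that of compact Shimura varieties. A more precise form of the following statement is Theorem 3.4.1.

**Main theorem.** *The variety $Y_K$ is seminormal. Consequently, for $K'$ small, $f_{K'}$ is a closed immersion if and only if it is injective.*

*Suppose that $(G',X')$ is a Siegel datum. If the embedding is standard, then $f_{K'}$ is a closed immersion for every $K$ and every small $K'$. If it is not standard, then for every small $K$ there is no $K'$ for which $f_{K'}$ is injective.*

In particular, if $G^{\mathrm{ad}}$ has an isotropic simple factor other than a split symplectic group over $\mathbb Q$, no choice of symplectic embedding avoids the ad hoc compactification. The smallest counterexample is the map $E\mapsto E\times E$ on a modular curve (Remark 3.2.4).

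The main step is to prove that a modular form on $G$ extends to $G'$, at some level, as soon as it takes equal values at the boundary points which are identified. We use Godement's estimates for Poincaré series [Go58] and the theorems of Ambro and Fujino on log canonical centres. We also let the ambient group shrink to the subgroup, a device familiar from the work of Burger and Sarnak [BS91]. We make no claim about integral models.

### Plan of the article

The first part collects the known facts that we need about boundary strata. The second part describes how strata are glued in $Y_K$, proves the extension theorem for modular forms, and deduces seminormality. The third part relates injectivity to strong approximation, and then treats symplectic and orthogonal embeddings.

## 1. Review of minimal compactifications

### 1.1. Boundary components

Our references are [BB66], [AMRT, ch. III] and [Pi90, ch. 4 and 6]. Let $X^*$ be the disjoint union, over the connected components $X^+$ of $X$, of the rational boundary components $F$ of $X^+$. We allow $F=X^+$.

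To $F$ is attached a parabolic $\mathbb Q$-subgroup $P$ of $G$. The stabilizer of $F$ in $G(\mathbb R)$ is open in $P(\mathbb R)$, and $P(\mathbb R)^+$ is transitive on $F$. For fixed $X^+$, the map $F\mapsto P$ is a bijection onto the set of parabolic $\mathbb Q$-subgroups whose image in each $\mathbb Q$-simple factor of $G^{\mathrm{ad}}$ is maximal or is the whole factor.

The same notions for $G'$ are denoted with a prime. The group $P'$ has an adjoint quotient $H'$ such that $F'$ is an $H'(\mathbb R)^+$-conjugacy class of homomorphisms $h_y:\mathbb S\to H'_{\mathbb R}$ satisfying Deligne's axioms. The stabilizer of $F'$ acts through $H'(\mathbb R)^+$, and $H'(\mathbb Q)\cap H'(\mathbb R)^+$ acts faithfully.

The inclusion $X\subset X'$ extends to a $G(\mathbb Q)$-equivariant map $X^*\to X'^*$ with the following properties [Pi90, 4.16 and 6.2].

* **(B1)** Each $F$ embeds as a totally geodesic complex submanifold of a component $F'$, and $P=G\cap P'$. The group $P'$ depends only on $P$, because $P(\mathbb R)$ permutes transitively the components $F$ attached to $P$.
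* **(B2)** For $x\in F$, the homomorphism $h_x$ factors through the image $J$ of $P$ in $H'$.
* **(B3)** If $F_1\ne F$ lies in the closure of $F$, then $F'_1$ lies in the closure of $F'$. By (B1) we have $F_1'\neq F'$, so $\dim F'_1<\dim F'$.

**Lemma 1.1.1.** *The component $F$ is the set of all $y\in F'$ such that $h_y$ factors through $J_{\mathbb R}$.*

*Proof.* One inclusion is (B2). Conversely, let $y$ be such a point and let $x\in F$. Write $y=\exp(\xi)x$, with $\xi$ in the $(-1)$-eigenspace of the Cartan involution $\mathrm{Ad}\,h_x(i)$. Then
$$\exp(2\xi)=h_y(i)\,h_x(i)^{-1}\in J(\mathbb R).$$
Since $\mathrm{ad}\,\xi$ is diagonalizable over $\mathbb R$, the Zariski closure of $\exp(2\mathbb Z\xi)$ contains $\exp(\mathbb R\xi)$. Hence $y\in J(\mathbb R)^+x=P(\mathbb R)^+x=F$. ∎

### 1.2. Strata

As a set, $\mathrm{Sh}^*_K=G(\mathbb Q)\backslash (X^*\times G(\mathbb A_f)/K)$, and $f_{K'}$ sends $[x,a]$ to $[x,a]$. A *label* is a pair $c=(F,a)$ with $a\in G(\mathbb A_f)$. It defines a stratum $S_c$ of $\mathrm{Sh}^*_K$, the image of $F\times\{a\}$. It also defines a stratum $S'_c$ of $\mathrm{Sh}^{\prime*}_{K'}$, the image of $F'\times\{a\}$. We put $d(c)=\dim F'$. The strata are finite in number, smooth and of finite volume.

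For two labels $c_1$ and $c_2$, let $T_{K'}(c_1,c_2)$ be the set of isomorphisms $F'_1\to F'_2$ induced by the elements
$$\gamma\in G'(\mathbb Q)\cap a_2K'a_1^{-1}\qquad\text{such that}\qquad\gamma F'_1=F'_2 .$$
These sets form a groupoid. The points $[x_1,a_1]$ and $[x_2,a_2]$ of $\mathrm{Sh}^{\prime*}_{K'}$ are equal exactly when $x_2=\varphi x_1$ for some $\varphi\in T_{K'}(c_1,c_2)$. Since $K'$ is neat, the group $\Lambda_{K'}(c)=T_{K'}(c,c)$ acts freely and properly discontinuously on $F'$, with quotient $S'_c$.

### 1.3. The automorphic line bundle

The canonical bundle of $\mathrm{Sh}'_{K'}$ extends to an ample line bundle $L$ on $\mathrm{Sh}^{\prime*}_{K'}$, compatibly with change of level. Its pull-back to a smooth toroidal compactification is the logarithmic canonical bundle [Mu77, prop. 3.4]. We write $L$ for all its pull-backs, and call the sections of $L^k$ *modular forms of weight $k$*.

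On each stratum $S'$, the bundle $L$ carries a Petersson metric. We fix these metrics at level $K'_0$ and pull them back. The elements of $T_{K'}(c_1,c_2)$ then lift canonically to isometries of $L$. We use two standard properties of the metrics, for which see [BB66, §§1 and 8] and [Mu77, §3].

* **(L1)** Let $B_j$ be the Bergman kernels of the irreducible factors of $F'$. There are rational numbers $b_j>0$, depending only on the type of $F'$, such that for every $x\in F'$ there is a holomorphic section $e_x$ of $L$ on $F'$ with
$$|e_x(z)|=\kappa(x,z):=\prod_j\left(\frac{|B_j(x,z)|}{\sqrt{B_j(x,x)B_j(z,z)}}\right)^{b_j}.$$
* **(L2)** Let $\varepsilon$ generate $L$ near a point of $\partial S'=\overline{S'}\setminus S'$. On $S'$, the norm $|\varepsilon|$ tends to infinity at that point. It is bounded by a power of $|\log\delta|$, where $\delta$ is the distance to $\partial S'$ in a projective embedding.

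The function $\kappa$ is symmetric, is invariant under $H'(\mathbb R)^+$, and takes its values in $(0,1]$. Fix an integer $k_0\geq2$ such that $k_0b_j\ge2$ for all types of $F'$ and all $j$. It depends only on $(G',X')$. Bergman kernels are square integrable, so for $k\ge k_0$ the integral of $\kappa(x,\cdot)^k$ for the invariant measure of $F'$ is finite. It is independent of $x$.

**Proposition 1.3.1.** *Let $k\ge2$, and let $\theta$ be a bounded holomorphic section of $L^k$ on a stratum $S'$ of dimension $d$ of $\mathrm{Sh}^{\prime*}_{K'}$. Then $\theta$ extends to a modular form on $\mathrm{Sh}^{\prime*}_{K'}$ which vanishes on all other strata of dimension at most $d$.*

*Proof.* Let $Z$ be the union of the strata of dimension at most $d$, and let $\Delta$ be the divisorial part of the boundary. The description of $L$ on a toroidal compactification shows that $(\mathrm{Sh}^{\prime*}_{K'},\Delta)$ is log canonical with log canonical bundle $L$, as was observed by Alexeev [Al96]. The closure of each boundary stratum is the image of a closed toroidal stratum, so it is a log canonical centre. Thus $Z$ is either the whole variety or a union of such centres.

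A union of log canonical centres is seminormal [Am11]. Moreover, if $\mathcal I$ is its ideal and $D$ is a Cartier divisor which exceeds the log canonical divisor by an ample divisor, then $\mathrm H^1(\mathcal I(D))=0$ [Fu11, th. 2.2]. Hence every section of $L^k$ on $Z$ extends to $\mathrm{Sh}^{\prime*}_{K'}$.

The stratum $S'$ is open in $Z$. By (L2), the extension of $\theta$ by zero to $Z$ is continuous. Its pull-back to the normalization of $Z$ is holomorphic by Riemann's extension theorem, hence algebraic. This pull-back is constant on fibres, so it descends to $Z$ by seminormality. ∎

## 2. Restriction of modular forms

The structure sheaves of the images of the $f_{K'}$ give a directed family of coherent subalgebras of $(f_{K'_0})_*\mathcal O$. This family has a largest member, which defines $Y_K$. We write
$$f:\mathrm{Sh}^*_K\longrightarrow Y_K$$
for the resulting finite surjection. Two points have the same image under $f$ if and only if they have the same image under every $f_{K'}$.

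### 2.1. Gluing of strata

Put $T(c_1,c_2)=\bigcap_{K'}T_{K'}(c_1,c_2)$ and $\Lambda(c)=T(c,c)$. Fix a decreasing sequence of groups $K'_n$ with intersection $K$. It is cofinal among the $K'$.

**Proposition 2.1.1.** *Every $\varphi\in T(c_1,c_2)$ maps $F_1$ onto $F_2$. For $x_1\in F_1$ and $x_2\in F_2$, one has $f[x_1,a_1]=f[x_2,a_2]$ if and only if $x_2=\varphi x_1$ for some $\varphi\in T(c_1,c_2)$.*

*Proof.* Choose $\gamma_n\in G'(\mathbb Q)\cap a_2K'_na_1^{-1}$ inducing $\varphi$. After passing to a subsequence, $\gamma_n$ converges in $G'(\mathbb A_f)$ to an element $u$ of $a_2Ka_1^{-1}\subset G(\mathbb A_f)$.

Let $C$ be the kernel of $P'_1\to H'_1$. The element $\gamma_1^{-1}\gamma_n$ acts trivially on $F'_1$, so it lies in $C(\mathbb Q)$. Therefore $u\in\gamma_1C(\mathbb A_f)$.

Fix a prime $\ell$. Conjugation by $u_\ell$ maps $P'_1$ onto $P'_2$, and induces the same isomorphism $\iota:H'_1\to H'_2$ as conjugation by $\gamma_1$. Since $u_\ell\in G(\mathbb Q_\ell)$, it also maps $P_1=G\cap P'_1$ onto $P_2=G\cap P'_2$. Thus $\iota(J_1)=J_2$ over $\mathbb Q_\ell$, hence over $\mathbb Q$. As $h_{\varphi y}=\iota\circ h_y$, Lemma 1.1.1 gives $\varphi F_1=F_2$.

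For the second assertion, note that $\Lambda_{K'_0}(c_1)$ acts freely, so at most one element of $T_{K'_0}(c_1,c_2)$ sends $x_1$ to $x_2$. The two points have the same image at every level exactly when this element exists and belongs to every $T_{K'}(c_1,c_2)$. ∎

**Corollary 2.1.2.** *Two strata of $\mathrm{Sh}^*_K$ have equal or disjoint images in $Y_K$. The group $\Lambda(c)$ preserves $F$, and the set $f(S_c)$ is the quotient $\Lambda(c)\backslash F$. This quotient is covered by $S_c$ and so has finite volume.*

### 2.2. Poincaré series

Fix a label $c=(F,a)$ and an integer $k\geq k_0$. The next two lemmas adapt classical arguments of Godement [Go58].

**Lemma 2.2.1.** *For $x\in F'$, the sum of $|e_x(\lambda z)|^k$ over $\lambda\in\Lambda_{K'_0}(c)$ is bounded independently of $z\in F'$.*

*Proof.* Choose a ball $B$ around $x$ whose translates under $\Lambda_{K'_0}(c)$ are disjoint. There is a constant $C$ such that $|\sigma(x)|\le C\int_B|\sigma|$ for every holomorphic section $\sigma$ of $L^k$ on $F'$. By the symmetry and invariance of $\kappa$,
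$$|e_x(\lambda z)|^k=|e_z(\lambda^{-1}x)|^k\le C\int_{\lambda^{-1}B}|e_z|^k .$$
The sum is therefore at most $C\int_{F'}\kappa(z,\cdot)^k$, which does not depend on $z$. ∎

By Montel's theorem, the sum of the $\lambda^*e_x^k$ over any subgroup of $\Lambda_{K'_0}(c)$ is a bounded holomorphic section. For $x\in F$, put
$$\theta_x=\sum_{\lambda\in\Lambda(c)}(\lambda^*e_x^k)|_F .$$
We give $F$ the measure induced by the Bergman metric of $F'$. Integration over $\Lambda(c)\backslash F$ defines a scalar product on the bounded $\Lambda(c)$-invariant holomorphic sections of $L^k$ on $F$.

**Lemma 2.2.2.** *If such a section $s$ is orthogonal to $\theta_x$, then $s(x)=0$.*

*Proof.* Write $s=\sigma e_x^k$, where $\sigma$ is a holomorphic function on $F$. By Lemma 2.2.1 and the finiteness of the volume, the scalar product unfolds to the absolutely convergent integral
$$\int_F\sigma(z)\,\kappa(x,z)^{2k}\,dz .$$
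The image of the unit circle under $h_x$ lies in $J(\mathbb R)^+$. It preserves $F$, its measure and the function $\kappa(x,\cdot)$. We may therefore replace $\sigma$ by its average over this circle.

The circle fixes $x$ and acts on the tangent space at $x$ through all scalars of modulus one. A holomorphic function invariant under it is thus constant. So the integral equals $\sigma(x)\int_F\kappa(x,\cdot)^{2k}$, and the last factor is positive. ∎

### 2.3. The extension theorem

The fibres of $L$ at two points with the same image under $f$ are canonically identified.

**Definition 2.3.1.** A form $s\in\mathrm H^0(\mathrm{Sh}^*_K,L^k)$ is *compatible* if it takes the same value at any two points with the same image under $f$.

**Proposition 2.3.2.** *Let $k\ge k_0$. A form of weight $k$ on $\mathrm{Sh}^*_K$ is the restriction of a form on $\mathrm{Sh}^{\prime*}_{K'}$, for some $K'$, if and only if it is compatible.*

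*Proof.* Restrictions are clearly compatible. Let $A_d$ be the space of compatible forms which vanish on all $S_c$ with $d(c)<d$. Let $B_d\subset A_d$ be the subspace of restrictions from some level. Since $A_d=0$ for large $d$, it is enough to prove that $A_d=B_d+A_{d+1}$ for every $d$.

The condition $T(c,\tilde c)\ne\emptyset$ is an equivalence relation on labels. It has finitely many classes, since labels of the same stratum of $\mathrm{Sh}_K^*$ are equivalent. Let $c_1,\dots,c_r$ represent the classes with $d(c)=d$. Let $E_i$ be the finite-dimensional space of sections on $F_i$ obtained by pulling back the elements of $A_d$. By Proposition 2.1.1, these sections are $\Lambda(c_i)$-invariant, and the kernel of
$$\rho:A_d\longrightarrow E_1\oplus\dots\oplus E_r$$
is $A_{d+1}$. We shall show that $\rho(B_d)$ is the whole direct sum.

The elements of $E_i$ are bounded. Indeed, by (B3), a form $s\in A_d$ vanishes on $\overline{S}_{c_i}\setminus S_{c_i}$. By the Nullstellensatz, locally on $\overline S_{c_i}$, a power of $s$ lies in the ideal generated by the equations of $\partial S'_{c_i}$. In the notation of (L2), $s/\varepsilon^k$ is thus $O(\delta^\alpha)$ for some $\alpha>0$, while $|\varepsilon|$ grows at most like a power of $|\log\delta|$.

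Fix $i$ and $x\in F_i$. By Lemma 2.2.1, the sum of the $\lambda^*e_x^k$ over $\Lambda_{K'_n}(c_i)$ is a bounded section on the stratum $S'_{c_i}$ of level $K'_n$. Proposition 1.3.1 extends it to a form of level $K_n'$ which vanishes on the other strata of dimension at most $d$. The restriction $t_n$ of this form to $\mathrm{Sh}^*_K$ belongs to $B_d$. The $j$-th component of $\rho(t_n)$ is
$$\sum_{\varphi\in T_{K'_n}(c_j,c_i)}(\varphi^*e_x^k)|_{F_j}.$$
This formula remains valid when the index set is empty, since $S'_{c_j}$ is then another stratum of dimension $d$.

The sum over $T_{K'_0}(c_j,c_i)$ converges absolutely at each point, by Lemma 2.2.1. The index sets decrease to $T(c_j,c_i)$, which is $\Lambda(c_i)$ for $j=i$ and is empty otherwise. Hence
$$\rho(t_n)\longrightarrow(0,\dots,0,\theta_x,0,\dots,0)$$
pointwise. The space $\rho(B_d)$ is finite-dimensional, so it is closed under pointwise limits and contains this element.

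In particular $\theta_x\in E_i$ for all $x\in F_i$. By Lemma 2.2.2, the orthogonal complement of these sections in $E_i$ is zero. They therefore span $E_i$, and $\rho(B_d)$ contains every summand. ∎

**Corollary 2.3.3.** *The variety $Y_K$ is seminormal. If $f$ is injective, it is an isomorphism.*

*Proof.* Let $\nu:\tilde Y\to Y_K$ be the seminormalization, which is finite and bijective. As $\mathrm{Sh}^*_K$ is normal, $f$ lifts to a surjection onto $\tilde Y$. A section of $L^k$ on $\tilde Y$ pulls back to a compatible form. For $k\ge k_0$ it therefore comes from $Y_K$, by Proposition 2.3.2. Thus $\mathcal O_{Y_K}\to\nu_*\mathcal O_{\tilde Y}$ induces a bijection on global sections after twisting by any large power of the ample bundle $L$. It follows that $\nu$ is an isomorphism.

Finally, over $\mathbb C$, a finite bijection from a reduced variety onto a seminormal variety is an isomorphism. ∎

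## 3. Closed immersions

It remains to decide when $f$ is injective. We say that a linear $\mathbb Q$-group $N$ has *strong approximation* if $N(\mathbb Q)$ is dense in $N(\mathbb A_f)$. Unipotent groups have this property. By the theorem of Kneser and Platonov [PR94, th. 7.12], a connected reductive group has it if and only if it is semisimple, is simply connected, and has no $\mathbb Q$-simple factor with compact real points.

### 3.1. A criterion for injectivity

Suppose that, for each pair $P\subset P'$ as in (B1), we are given a normal $\mathbb Q$-subgroup $N'$ of $P'$ such that, for every $F'$ attached to $P'$:

* **(a)** $N'$ has strong approximation, and $N'(\mathbb Q)$ fixes $F'$ pointwise;
* **(b)** for $x\in F'$, the stabilizer of $x$ in $P'(\mathbb Q)$ has discrete image in $(P'/N')(\mathbb A_f)$.

Condition (b) holds if $P'/N'$ is reductive and the stabilizer has relatively compact image in $(P'/N')(\mathbb R)$ modulo a $\mathbb Q$-split central torus. Indeed, the elements of this image which lie in a given compact open subgroup of $(P'/N')(\mathbb A_f)$ belong to an arithmetic group. All rational characters take the values $\pm1$ on them. They therefore form a discrete and bounded set of real points, which is finite.

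Put $N=G\cap N'$. Then $P/N$ is a closed subgroup of $P'/N'$.

**Proposition 3.1.1.**

1. *If $f$ is injective, then $N(\mathbb A_f)=N(\mathbb Q)\cdot(N(\mathbb A_f)\cap K)$ for every $P$.*
2. *Suppose that, for every $P$, the group $N$ has strong approximation and $P(\mathbb Q)\to(P/N)(\mathbb Q)$ is surjective. Then $f$ is injective.*

*Proof.* We use a bar for images in $P'/N'$.

(1) Let $x\in F$ and $v\in N(\mathbb A_f)$. By (a) we have $v\in N'(\mathbb Q)K'$, so $[x,v]$ and $[x,1]$ have the same image at every level $K'$. If $f$ is injective, there are $\gamma\in G(\mathbb Q)$ and $g\in K$ with $\gamma x=x$ and $\gamma=vg$.

Then $\gamma\in P(\mathbb Q)$, $g\in K\cap P(\mathbb A_f)$ and $\bar\gamma=\bar g$. The group generated by this element is relatively compact, and it is discrete by (b). So it is finite, and by neatness it is trivial. Hence $\gamma\in N(\mathbb Q)$, and $v=\gamma g^{-1}$ is the required decomposition.

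(2) Suppose that $f[x_1,a_1]=f[x_2,a_2]$. Choose $\gamma_n\in G'(\mathbb Q)\cap a_2K'_na_1^{-1}$ with $\gamma_nx_1=x_2$. We may assume that $\gamma_n$ converges to $u\in a_2Ka_1^{-1}$. As in Proposition 2.1.1, $u_\ell$ conjugates $P_1$ to $P_2$.

Geometrically conjugate parabolic $\mathbb Q$-subgroups are conjugate under $G(\mathbb Q)$ [BT65, th. 4.13]. After translating $(x_1,a_1)$ by an element of $G(\mathbb Q)$, we may thus assume that $P_1=P_2=P$. Then $P'_1=P'_2=P'$ by (B1), so $\gamma_n\in P'(\mathbb Q)$ and $u\in P(\mathbb A_f)$.

The elements $\gamma_1^{-1}\gamma_n$ fix $x_1$. By (b), the convergent sequence $\bar\gamma_n$ is eventually equal to $\bar u$. Hence $\bar u$ is a rational point of $P/N$, and it lifts to some $\gamma\in P(\mathbb Q)$. For large $n$ we have $\gamma_n^{-1}\gamma\in N'(\mathbb Q)$, so $\gamma x_1=x_2$ by (a).

The element $\gamma^{-1}u$ lies in $N(\mathbb A_f)$. By strong approximation it equals $\eta g$, with $\eta\in N(\mathbb Q)$ and $g\in a_1Ka_1^{-1}$. Then $\gamma\eta\in G(\mathbb Q)$ sends $x_1$ to $x_2$, and sends $a_1K$ to $ua_1K=a_2K$. Thus $[x_1,a_1]=[x_2,a_2]$. ∎

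### 3.2. Symplectic embeddings

Let $(G',X')$ be the Siegel datum of a symplectic space $(V,\psi)$. Then $P'$ is the stabilizer of a totally isotropic subspace $W$. Let $N'$ consist of the elements of $P'$ which have similitude factor $1$, act trivially on $W^\perp/W$, and have determinant $1$ on $W$.

This group is the semidirect product of $\mathrm{SL}(W)$ and the unipotent radical of $P'$, so (a) holds. The component $F'$ is a Siegel space of $W^\perp/W$. In $P'/N'$, the stabilizer of one of its points is compact modulo a split central torus, so (b) holds.

We identify $\mathrm{Sym}^2V$ with $\mathfrak{sp}(V)$, by letting $e^2$ act as $v\mapsto\psi(e,v)e$. Recall two facts, which come from the homomorphism $\mathrm{SL}_{2,\mathbb R}\to G_{\mathbb R}$ attached to $F$; see [AMRT, ch. III] and [Pi90, ch. 4].

* **(S1)** The parabolic $P$ is defined by a $\mathbb Q$-cocharacter $\tau$ of $G^{\mathrm{der}}$. Its weights on $V$ lie in $\{1,0,-1\}$, and its weight $1$ space is $W$.
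* **(S2)** The real Lie algebra of the unipotent radical $R$ of $P$ contains an element $q\in\mathrm{Sym}^2W_{\mathbb R}$ which is definite as a quadratic form on the dual of $W_{\mathbb R}$.

**Proposition 3.2.1.** *If the embedding is standard, then $f$ is injective for every $K$.*

*Proof.* The subspaces $V_0$ and $V_1$ are stable under $G$, since $\mathrm{Sp}(V_0)$ is normal in $G$. As $G_1$ is anisotropic, $R\subset\mathrm{Sp}(V_0)$. By (S2), $W_{\mathbb R}$ is the image of $q$, so $W\subset V_0$.

An element of $N$ preserves $V_1$ and acts trivially on $W^\perp/W$. It therefore acts trivially on $V_1$, and $N=N'\cap\mathrm{Sp}(V_0)$. This is a semidirect product of $\mathrm{SL}(W)$ and a unipotent group. It has strong approximation, and $\mathrm H^1(\mathbb Q,N)$ is trivial. Proposition 3.1.1 (2) applies. ∎

The converse rests on the following lemma.

**Lemma 3.2.2.** *Let $W$ be a $\mathbb Q$-vector space of dimension $w\geq1$. Let $M\subset\mathrm{SL}(W)$ be a $\mathbb Q$-subgroup with reductive identity component which contains the group $\mu_w$ of scalars. If $M$ has strong approximation, then $M$ is connected, semisimple and split, and $W$ is absolutely irreducible.*

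*Proof.* Suppose that $M\ne M^0$. A point of $M\setminus M^0$ is defined over a number field, hence over $\mathbb Q_\ell$ for some prime $\ell$. Choose another prime $\ell'$. The adelic points which lie outside $M^0$ at $\ell$ and inside $M^0$ at $\ell'$ form a nonempty open set with no rational point. This is impossible, so $M$ is connected. It is then semisimple, by the theorem of Kneser and Platonov.

It follows that $M$ acts with determinant $1$ on every subrepresentation of $W_{\overline{\mathbb Q}}$. Since $\mu_w\subset M$, the dimension of such a subrepresentation is divisible by $w$. Hence $W$ is absolutely irreducible, and the centre of $M$ is $\mu_w$.

Over $\overline{\mathbb Q}$, write the simply connected cover of $M$ as a product of almost simple groups $M_i$, and write $W=\bigotimes W_i$ accordingly. The centre $Z_i$ of $M_i$ acts on $W_i$ through a cyclic group of some order $z_i$, and $w$ is the least common multiple of the $z_i$. We have
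$$z_i\le|Z_i|\le\operatorname{rank}M_i+1\le\dim W_i,$$
where the middle inequality is strict outside type A. Since $w=\prod\dim W_i$, all these inequalities are equalities and the $z_i$ are pairwise coprime. Thus $M_i=\mathrm{SL}(W_i)$.

The factors have distinct ranks, so each is defined over $\mathbb Q$. The linear span of the $i$-th factor is a central simple $\mathbb Q$-subalgebra $D_i$ of $\mathrm{End}(W)$, of degree $z_i$, and this factor is $\mathrm{SL}_1(D_i)$. We have $\bigotimes D_i=\mathrm{End}(W)$. The Brauer classes of the $D_i$ have pairwise coprime orders and sum zero, so they all vanish. Hence $M$ is split. ∎

**Proposition 3.2.3.** *If the embedding is not standard, there is a compact open subgroup $K_1$ of $G(\mathbb A_f)$ such that $f$ is not injective for any $K\subset K_1$.*

*Proof.* The group $G^{\mathrm{der}}$ is isotropic. Choose $F$ so that $P$ has proper image in every isotropic $\mathbb Q$-simple factor of $G^{\mathrm{ad}}$. Then $w=\dim W\geq1$. By Proposition 3.1.1 (1), it suffices to show that $N$ does not have strong approximation. We assume that it does, and prove that the embedding is standard.

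Let $M$ be the intersection of $N$ with the centralizer of $\tau$ in $G$. Then $N=M\ltimes R$, so $M$ has strong approximation. It is normal in this reductive centralizer, so $M^0$ is reductive. It acts faithfully on $W$, with determinant $1$. It contains $\tau(\mu_w)$, which acts on $W$ by scalars. Lemma 3.2.2 therefore applies.

Since $M$ is split and $W$ is absolutely irreducible, some $\mathbb Q$-cocharacter $\chi$ of $M$ has a line $\mathbb Qe$ as its top weight space in $W$. The top weight space of $\chi$ in $\mathrm{Sym}^2W$ is $\mathbb Qe^2$. The component of $q$ along $e^2$ is nonzero, because $q$ is definite. As $\mathrm{Lie}\,G$ is stable under $\chi$, we obtain
$$e^2\in\mathrm{Lie}\,G .$$

Let $\mathfrak l$ be the span of the $(ge)^2$ for $g\in G^{\mathrm{der}}(\mathbb Q)$. It is an ideal of $\mathrm{Lie}\,G^{\mathrm{der}}$, hence semisimple. Decompose $V_{\overline{\mathbb Q}}$ into simple $\mathfrak l$-modules. The operator $e^2$ has rank one, so it is nonzero on exactly one summand $V_0$, and $e\in V_0$.

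This summand is isomorphic to no other, so it is stable under the connected group $G$. It is generated by $e$, so it is defined over $\mathbb Q$. It is nondegenerate, because it is simple and $\psi(e,V_0)\ne0$. All the vectors $ge$ lie in $V_0$, so $\mathfrak l\subset\mathfrak{sp}(V_0)$.

In characteristic zero, a Lie subalgebra of $\mathfrak{sp}(V_0)$ which acts irreducibly and is generated by elements of the form $v^2$ is all of $\mathfrak{sp}(V_0)$. This is the lemma of Kazhdan and Margulis [De74, lemme 5.11]. Putting $V_1=V_0^\perp$, we get $G^{\mathrm{der}}=\mathrm{Sp}(V_0)\times G_1$ with $G_1\subset\mathrm{Sp}(V_1)$.

Finally, $W$ is irreducible under $M$ and contains $e$, so $W\subset V_0$. Hence $G_1\subset P$. By the choice of $F$, the group $G_1$ has no isotropic factor, and the embedding is standard. ∎

**Remark 3.2.4.** For the diagonal embedding $\mathrm{GL}_2\subset\mathrm{GSp}_4$, which corresponds to $E\mapsto E\times E$, the group $M$ is $\mu_2$. Let $K$ be the principal congruence subgroup of level $15$. Let $v$ be the scalar which is $-1$ at the prime $5$ and $1$ at all other primes. It is congruent to $4$ modulo $15$. The proof of Proposition 3.1.1 (1) shows that the distinct cusps $\infty$ and $4/15$ of $X(15)$ have the same image at every level $K'\supset K$.

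For the usual embedding of a Hilbert modular variety, $M$ is the norm one torus of the totally real field.

### 3.3. Orthogonal embeddings

Let $U\subset U'$ be rational quadratic spaces of signatures $(m,2)$ and $(m',2)$. Put $G=\mathrm{GSpin}(U)$ and $G'=\mathrm{GSpin}(U')$, with their usual Shimura data.

**Proposition 3.3.1.** *If $m\ge3$, then $f$ is injective for every $K$.*

*Proof.* The groups $P$ and $P'$ are the stabilizers of a totally isotropic subspace $I\subset U$ of dimension $0$, $1$ or $2$. We check the hypotheses of Proposition 3.1.1 (2).

If $\dim I\neq1$, let $N'$ be the unipotent radical of $P'$. Condition (a) is clear. When $I=0$, the stabilizer of a point is compact modulo the scalars. When $\dim I=2$, the component $F'$ is a half-plane for $\mathrm{GL}(I)$ and $I^\perp/I$ is definite, so the stabilizer is again compact modulo a split central torus. Thus (b) holds. The group $N$ is unipotent, so it has strong approximation and trivial Galois cohomology.

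If $\dim I=1$, let $N'$ be the kernel of $(\alpha,\nu):P'\to\mathbb G_m^2$, where $\alpha$ is the action on $I$ and $\nu$ is the spinor norm. It is the semidirect product of $\mathrm{Spin}(I^\perp/I)$ and a unipotent group. In the same way, $N$ is the semidirect product of $\mathrm{Spin}(U_1)$ and a unipotent group, where $U_1=(I^\perp\cap U)/I$.

Both quadratic spaces are indefinite of dimension at least $3$, so $N$ and $N'$ have strong approximation. Conditions (a) and (b) follow, because $F'$ is a point, $N'(\mathbb R)$ is connected and $P'/N'$ is a split torus. The character $\alpha$ is surjective on $P(\mathbb Q)$. The spinor norm $\mathrm{GSpin}(U_1)(\mathbb Q)\to\mathbb Q^\times$ is surjective, again because $U_1$ is indefinite of dimension at least $3$ [OM63, 101:8]. Hence $P(\mathbb Q)$ surjects onto $(P/N)(\mathbb Q)=(\mathbb Q^\times)^2$. ∎

### 3.4. Conclusion

We gather the results obtained.

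**Theorem 3.4.1.** *Let $(G,X)\subset(G',X')$ be an embedding of Shimura data, and let $K\subset G(\mathbb A_f)$ be a compact open subgroup contained in a neat compact open subgroup of $G'(\mathbb A_f)$.*

1. *The variety $Y_K$ is seminormal, and two strata of $\mathrm{Sh}^*_K$ have equal or disjoint images in it. For $K'$ small, $f_{K'}$ is a closed immersion if and only if it is injective.*
2. *There is an integer $k_0$, depending only on $(G',X')$, such that for each $k\ge k_0$ and all small enough $K'$, the image of*
$$\mathrm H^0(\mathrm{Sh}^{\prime*}_{K'},L^k)\longrightarrow\mathrm H^0(\mathrm{Sh}^*_K,L^k)$$
*is the space of compatible forms.*
3. *For a standard embedding into a Siegel datum, $f_{K'}$ is a closed immersion for $K'$ small. The same holds for the embeddings of §3.3 with $m\ge3$.*
4. *For an embedding into a Siegel datum which is not standard, and for $K$ small, $f_{K'}$ is not injective for any $K'$.*

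*Proof.* For $K'$ small, $f_{K'}$ is the composite of $f$ and a closed immersion. Assertion (1) thus follows from Corollaries 2.1.2 and 2.3.3. Assertion (2) follows from Proposition 2.3.2, since the compatible forms of a given weight form a finite-dimensional space. Assertion (3) follows from (1) and Propositions 3.2.1 and 3.3.1. Assertion (4) follows from Proposition 3.2.3, since every $f_{K'}$ factors through $f$. ∎
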